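\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\textbf{Marked Hawkes processes that are Cox processes and their exact representation by continuous state branching processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a linear marked Hawkes process, whose events trigger one another, has the same law as a Cox process, whose events do not interact. We show that the Hawkes process with exponential kernel is exactly a Cox process, and that its random intensity is a continuous state branching process with immigration. This remains true for all self-decomposable marks with finite mean, in particular for heavy tailed Pareto marks, and we give a necessary and sufficient condition on the marks. Conversely, if the marks are constant or bounded away from zero, then no other kernel gives a Cox process. Without this restriction we find all kernels and mark distributions that give a Cox process for every baseline intensity. It follows that in the standard exponential model no test can distinguish self-excitation from an exogenous random intensity, while for every other kernel a consistent test exists.
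\end{abstract}

\section{Introduction}\label{sec:intro}

Events that arrive in clusters are usually modelled in one of two ways. In a Hawkes process \cite{Hawkes} each event raises the rate of later events. In a Cox process \cite{Cox} the rate is an exogenous random process, and given the rate the events are Poisson. The problem of telling these mechanisms apart (``true'' versus ``apparent'' contagion) goes back to Feller \cite{Feller}. It underlies the applications of Hawkes processes in seismology and finance, where the branching ratio is read as the proportion of events caused by other events, see e.g.\ \cite{Ogata}, \cite{FS}, \cite{HBB}. Hawkes observed already in \cite{Hawkes} that his process with exponential kernel has the same second order properties as a certain Cox process. In this paper we compare the whole laws.

We work with the model of Talarczyk \cite{T1}, \cite{T2}. The events $\tau_i$ carry i.i.d.\ nonnegative marks $\eta_i$ with law $\nu$, and the process $N$ of event times has intensity
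\[
 \mu+\sum_{\tau_i<t}\eta_i\,\varphi(t-\tau_i),
\]
where $\varphi$ is a probability density. The mean mark $m$ is the branching ratio. It may be any positive number, and $m=1$ is the critical case.

Exogenous intensities are known to emerge in scaling limits. Near criticality, under moment assumptions, the rescaled process converges to an integrated continuous state branching process with immigration (CBI process), see \cite{JR}, \cite{HX}, \cite{T2}. For marks with tail of order $x^{-1-\beta}$ the critical limits were found in \cite{T1} and \cite{T2}, and Remark 2.10 of \cite{T2} suggests a link between one of them and the branching mechanism $w^{1+\beta}$.

We show that for exponential kernels the link with CBI processes is exact, with no passage to a limit. The simplest case reads as follows. The Hawkes process with intensity $\mu+\sum_{\tau_i<t}ae^{-b(t-\tau_i)}$ has the same law as the Cox process directed by the CBI process $X$ with branching and immigration mechanisms
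\begin{equation}\label{e:unmarked}
 \psi(w)=\frac ba(1+aw)\log(1+aw)-aw,\qquad I(w)=\frac{\mu b}a\log(1+aw),
\end{equation}
where $X_0$ is gamma distributed with shape $\mu/a$ and scale $a$. Thus $\psi$ is a tempered form of Neveu's mechanism $w\log w$. Theorem \ref{thm:exp} gives the representation for marked processes. For critical Pareto marks its branching mechanism is of order $w^{1+\beta}$ near zero. Theorem \ref{thm:ratio} shows that, if a hidden random baseline is allowed, then the law of the unmarked process with $m\le1$ is compatible with every branching ratio between $0$ and $m$.

In the opposite direction, Theorem \ref{thm:converse} shows that this is a property of the exponential kernel alone. In particular, for constant or Pareto marks and for every $\mu$,
\begin{center}
\emph{$N$ is a Cox process if and only if $\varphi$ is an exponential density.}
\end{center}
We assume no regularity of $\varphi$. Second order properties cannot give this result: for instance, the spectrum of a stationary Hawkes process with any completely monotone kernel lies above the Poisson level, as that of a Cox process must.

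Several exact identities of this kind are classical. The P\'olya and Yule processes are mixed Poisson processes (\cite{Lundberg}, \cite{Kendall}), which is the limit $b\to0$ of \eqref{e:unmarked}. Neyman--Scott processes with Poisson clusters are Cox processes \cite{Bartlett}, and so is the process of deaths in a birth, death and immigration process \cite{CW}. The generalized Poisson law, which describes the total size of a Poisson number of Hawkes clusters, is a Poisson mixture \cite{JZ}. Kingman \cite{Kingman} found all renewal processes that are Cox processes. To the best of our knowledge, neither direction of the corresponding result for Hawkes processes was known.

As in \cite{T1} and \cite{T2}, our tool is the nonlinear equation for the Laplace functional that comes from the branching representation \cite{HO}. For exponential kernels it reduces to a differential equation (cf.\ \cite{Oakes}), and a change of the unknown turns it into the equation of a CBI process. For the converse we continue the functional analytically and show that, for other kernels, it eventually violates a positivity property of Laplace transforms.

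Section \ref{sec:results} contains the assumptions and the statements, and Section \ref{sec:proofs} contains the proofs.

\section{Results}\label{sec:results}

\textbf{Notation and basic assumptions.}
Throughout, $\mu>0$, $\varphi$ is a probability density on $[0,\infty)$, extended by zero to $\R$, and $\nu$ is a probability measure on $[0,\infty)$ with mean $m\in(0,\infty)$. We call $\varphi$ \emph{exponential} if $\varphi(t)=be^{-bt}$ for a.e.\ $t\ge0$, for some $b>0$.

Immigrant particles form a Poisson process of rate $\mu$ on $[0,\infty)$. Independently of the others, a particle at $\tau$ receives a mark $\eta$ with law $\nu$, and its children form a Poisson process with intensity $\eta\varphi(\cdot-\tau)$. The marked Hawkes process $N$ is the point process of the positions of all particles. It is locally finite, and it records neither the marks nor the genealogy. If $m<1$, then placing the immigrants on all of $\R$ gives the stationary version $N^{\st}$.

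Let $\G$ be the class of bounded nonnegative Borel functions with compact support in $[0,\infty)$. We write $\langle M,f\rangle=\int f\,dM$ and
\[
 (\varphi\star u)(t)=\int_0^\infty\varphi(s)u(t+s)\,ds .
\]
We say that $N$ \emph{is a Cox process} if, for some locally finite random measure $M$,
\begin{equation}\label{e:cox}
 E\prod_{\tau\in N}(1-f(\tau))=Ee^{-\langle M,f\rangle},\qquad f\in\G,\ f\le1.
\end{equation}
This is a property of the law of $N$. If $M(dt)=X_t\,dt$, we say that $N$ is directed by $X$. Mixtures and weak limits of Cox processes are Cox processes (see \cite{Kallenberg}, Chapters 3 and 4).

\medskip
\textbf{The branching mechanism.}
A Bernstein function is a nonnegative function with completely monotone derivative. Let $\psi(0)=0$, let $\psi'(0)$ be finite and $\psi''$ completely monotone, and let $I$ be a Bernstein function with $I(0)=0$ and $I'(0)<\infty$. Then there is a nonnegative c\`adl\`ag Markov process $X$, the CBI process with branching mechanism $\psi$ and immigration mechanism $I$, such that for $f\in\G$
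\begin{equation}\label{e:cbi}
 E\Big[e^{-\int_0^\infty f(t)X_t\,dt}\,\Big|\,X_0\Big]=\exp\Big\{-X_0w(0)-\int_0^\infty I(w(t))\,dt\Big\}.
\end{equation}
Here $w$ is the unique nonnegative absolutely continuous solution of $-w'=f-\psi(w)$ with compact support (see \cite{KW} and \cite{Li}).

For $y,w\ge0$ we set
\begin{gather*}
 L(y)=\int e^{-xy}\nu(dx),\qquad \kappa(y)=-\frac{L'(y)}{L(y)},\qquad H(y)=L(y)-1+y,\\
 W(y)=\int_0^y\frac{dx}{L(x)},\qquad V=W^{-1},\qquad \Psi(w)=\frac{H(V(w))}{L(V(w))}.
\end{gather*}
The function $H$ is the one used in \cite{T2}. Note that $\kappa$ is positive and nonincreasing, $\kappa(0)=m$, and
\begin{equation}\label{e:Psi}
 V'=L(V),\qquad \Psi'=1+(V-1)\,\kappa(V).
\end{equation}

\begin{assumption}\label{ass}
The function $\Psi''$ is completely monotone on $(0,\infty)$.
\end{assumption}

This condition involves only $\nu$.

\begin{prop}\label{prop:marks}
a) $V$ is a strictly concave Bernstein function.

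b) Assumption \ref{ass} holds if $\nu$ is self-decomposable.

c) Assumption \ref{ass} fails if $\nu(\{0\})>0$.
\end{prop}

Point masses and gamma, lognormal and Pareto laws are self-decomposable (see \cite{Thorin}, \cite{Bondesson}).

\medskip
We can now state the representation.

\begin{thm}\label{thm:exp}
Let $\varphi(t)=be^{-bt}$ and suppose that Assumption \ref{ass} holds. Let $X$ be the CBI process with
\[
 \psi(w)=\Psi(bw),\qquad I(w)=\mu V(bw),\qquad Ee^{-wX_0}=\exp\Big\{-\frac\mu bV(bw)\Big\}.
\]
Then $N$ is the Cox process directed by $X$.
\end{thm}

\begin{rem}
a) For $\nu=\delta_m$ we have $V(w)=m^{-1}\log(1+mw)$, which gives \eqref{e:unmarked} with $a=mb$.

b) Let $m=1$ and $\nu([x,\infty))\sim c_\nu x^{-1-\beta}$ with $0<\beta<1$. By Lemma 2.3 of \cite{T2}, $H(y)\sim Ky^{1+\beta}$ as $y\to0$, where $K=c_\nu\Gamma(1-\beta)/\beta$. Hence $\Psi(w)\sim Kw^{1+\beta}$ as $w\to0$.
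\end{rem}

Self-excitation can also be replaced by exogenous noise only in part.

\begin{thm}\label{thm:ratio}
Let $\varphi(t)=be^{-bt}$, $\nu=\delta_m$ and $0<m'<m\le1$. There is an integer valued Markov branching process with immigration $Z$ with the following property. The particle system with kernel $\varphi$ and marks equal to $m'$, whose immigrants form the Cox process directed by $\mu m'/m+bm'Z$, has the same law as $N$.
\end{thm}

The next theorem is the converse of Theorem \ref{thm:exp}.

\begin{thm}\label{thm:converse}
a) If $N$ is a Cox process, then Assumption \ref{ass} holds and $\varphi$ is a.e.\ equal to a bounded continuous function on $[0,\infty)$.

b) If $N$ is a Cox process for arbitrarily small values of $\mu$, with $\varphi$ and $\nu$ fixed, then $\varphi$ is exponential.

c) If $N$ is a Cox process and the support of $\nu$ does not contain $0$, then $\varphi$ is exponential.
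\end{thm}

Together with Theorem \ref{thm:exp} and Lemma \ref{lem:stat} below, this gives the classification.

\begin{cor}\label{cor:class}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $N$ is a Cox process for every $\mu>0$;
\item[(ii)] $\varphi$ is exponential and Assumption \ref{ass} holds.
\end{enumerate}
If the support of $\nu$ does not contain $0$, they are also equivalent to
\begin{enumerate}
\item[(iii)] $N$ is a Cox process for some $\mu>0$.
\end{enumerate}
If $m<1$, the same is true with $N^{\st}$ in place of $N$.
\end{cor}

\begin{cor}\label{cor:test}
Let $m<1$ and let the marks be constant or Pareto distributed on a half-line $[x_*,\infty)$, $x_*>0$. Consider tests of the hypothesis that an observed point process is a Cox process.

a) If $\varphi$ is exponential, then the power of any test against $N^{\st}$ does not exceed its level.

b) Otherwise there are tests based on the events in $[0,T]$ whose power against $N^{\st}$ tends to $1$, and whose level over the class of all Cox processes tends to $0$ exponentially fast, as $T\to\infty$.
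\end{cor}

\begin{rem}
One case is not settled here. Suppose that $\varphi$ is bounded, continuous and not exponential, that Assumption \ref{ass} holds, and that $0$ lies in the support of $\nu$. Then Theorem \ref{thm:converse} excludes a Cox representation only for small $\mu$. Also, the borderline limit in \cite{T2} arises from kernels with power tails, so Theorem \ref{thm:exp} does not describe it.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{The generating functional}

Let $f\in\G$, $f\le1$. Denote by $1-u(t)$ the expectation of $\prod(1-f(\tau))$ over a particle at $t$ and all its descendants. Conditioning on the mark and the children of this particle, and then on the immigrants, we obtain (cf.\ \cite{HO} and Proposition 3.2 of \cite{T2})
\begin{gather}
 u=1-(1-f)L(\varphi\star u),\label{e:u}\\
 E\prod_{\tau\in N}(1-f(\tau))=\exp\Big\{-\mu\int_0^\infty u(t)\,dt\Big\}.\label{e:gf}
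\end{gather}
For $N^{\st}$ the same holds with the integral over $\R$, and $f$ may have compact support anywhere in $\R$.

In the norm $\sup_t e^{\lambda t}|u(t)|$ the operator $\varphi\,\star$ has norm at most $\int e^{-\lambda s}\varphi(s)ds$, which tends to $0$ as $\lambda\to\infty$. As $L$ is Lipschitz on $[0,\infty)$, \eqref{e:u} has only one solution in $\G$. We refer to this as the contraction argument.

\begin{lem}\label{lem:stat}
If $m<1$, then $N$ is a Cox process if and only if $N^{\st}$ is.
\end{lem}

\begin{proof}
The shifts of $N$ to the left converge in law to $N^{\st}$, which proves one implication.

Let $N^{\st}$ be a Cox process with directing measure $M$. Conditioned on $N^{\st}([-T,0))=0$ it is still a Cox process, because the law of $M$ is just reweighted by $e^{-M([-T,0))}$. For $f\in\G$, $f\le1$, let $\Delta\ge0$ be the difference of the functions $u$ that correspond to $\ind_{[-T,0)}+f$ and to $\ind_{[-T,0)}$. The conditional generating functional at $f$ equals $\exp\{-\mu\int_\R\Delta\}$.

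On $[0,\infty)$ the function $\Delta$ is the solution $u$ of \eqref{e:u}. It vanishes on $[-T,0)$, and $\Delta\le m\,\varphi\star\Delta$ on $(-\infty,-T)$. It is integrable since $m<1$. Hence
\[
 (1-m)\int_{-\infty}^{-T}\Delta\le m\int_T^\infty\varphi\cdot\int_0^\infty u\longrightarrow0\qquad\text{as }T\to\infty .
\]
So the conditioned processes, restricted to $[0,\infty)$, converge in law to $N$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:marks} and Theorem \ref{thm:exp}}

\begin{proof}[Proof of Proposition \ref{prop:marks}]
a) We have $V'=L(V)>0$. Suppose that $(-1)^{k-1}V^{(k)}\ge0$ for $1\le k\le n$. Since $L$ is completely monotone, Fa\`a di Bruno's formula shows that $V^{(n+1)}=(L\circ V)^{(n)}$ has the sign of $(-1)^n$. So $V$ is a Bernstein function. It is strictly concave because $L$ is strictly decreasing.

b) A self-decomposable law on $[0,\infty)$ satisfies
\[
 -\log L(y)=\delta y+\int_0^\infty(1-e^{-xy})\frac{k(x)}x\,dx
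\]
with $\delta\ge0$ and $k$ nonincreasing. Therefore
\[
 y\kappa(y)=\delta y+\int_{(0,\infty)}(1-e^{-xy})(-dk)(x),\qquad m-\kappa(y)=\int_0^\infty(1-e^{-xy})k(x)\,dx
\]
are Bernstein functions. By \eqref{e:Psi}, $\Psi'-\Psi'(0)$ is their sum composed with $V$, so it is a Bernstein function as well.

c) Under Assumption \ref{ass} the function $(y-1)\kappa(y)$ is nondecreasing, and it is positive for $y>1$. If $\nu(\{0\})>0$, then $y\kappa(y)\le y|L'(y)|/\nu(\{0\})\to0$ as $y\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The process $X$ exists by Assumption \ref{ass} and Proposition \ref{prop:marks}~a). Let $u$ solve \eqref{e:u} and put $v=\varphi\star u$. Then $v$ is nonnegative, absolutely continuous, has compact support, and
\begin{equation}\label{e:v}
 -v'=b(u-v)=b\big(fL(v)-H(v)\big).
\end{equation}
Set $w=W(v)/b$, so that $v=V(bw)$. Dividing \eqref{e:v} by $bL(v)$ gives
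\[
 -w'=f-\Psi(bw).
\]
Integrating the first equality in \eqref{e:v} gives
\[
 \mu\int_0^\infty u=\frac\mu b\,v(0)+\mu\int_0^\infty v=\frac\mu bV(bw(0))+\int_0^\infty I(w(t))\,dt .
\]
By \eqref{e:gf} and \eqref{e:cbi} this is \eqref{e:cox} with $M(dt)=X_t\,dt$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ratio}}

Put $q=1-m'/m$ and, for $s\in[0,1]$,
\[
 Y(s)=\log\frac{1-qs}{1-q}=\sum_{k\ge1}\frac{q^k}k(1-s^k),\qquad h(s)=\frac bq\Big((1-qs)Y(s)-mq(1-s)\Big).
\]
We have $h(1)=0$ and $h''(s)=bq/(1-qs)$. Moreover $h(0)>0$, since $m\le1$. Hence $h(s)=\sum_{k\ne1}\beta_k(s^k-s)$ with $\beta_k\ge0$ and $\sum k\beta_k<\infty$. Let $Z$ be the process in which each individual is replaced by $k$ individuals at rate $\beta_k$, groups of $k$ individuals immigrate at rate $\mu q^k/(mk)$, and $Es^{Z_0}=\exp\{-\mu Y(s)/(bm)\}$.

Fix $f\in\G$, $f\le1$. Let $u$ and $\tilde u$ be the solutions of \eqref{e:u} for the marks $m$ and $m'$, respectively. The generating functional of the new system at $f$ is
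\begin{multline}\label{e:new}
 E\exp\Big\{-\int_0^\infty\Big(\frac{\mu m'}m+bm'Z_t\Big)\tilde u(t)\,dt\Big\}\\
 =\exp\Big\{-\frac\mu m\Big(m'\int_0^\infty\tilde u+\frac{Y(s(0))}b+\int_0^\infty Y(s(t))\,dt\Big)\Big\}.
\end{multline}
Here $s(t)\in[0,1]$ is the factor contributed by the family of one individual of $Z$ present at time $t$. It solves the backward equation $-s'=h(s)-bm'\tilde us$, with $s=1$ for large $t$.

Now let $y=m\,\varphi\star u-m'\varphi\star\tilde u$. By \eqref{e:u}, $1-u=(1-\tilde u)e^{-y}$, so
\begin{equation}\label{e:y}
 -y'=b(mu-m'\tilde u-y)=b\big(\tilde u(me^{-y}-m')+m(1-e^{-y})-y\big).
\end{equation}
Using $me^{-Y(s)}-m'=mqs\,e^{-Y(s)}$ and $Y'(s)=-qe^{-Y(s)}/(1-q)$, we see that $Y(s(t))$ solves the same differential equation. Both functions vanish for large $t$, hence $y=Y(s)$. Integrating the first equality in \eqref{e:y} shows that \eqref{e:new} equals $\exp\{-\mu\int_0^\infty u\}$. \qed

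\subsection{Laplace transform of the directing measure}

From now on a \emph{Laplace transform} means the Laplace transform of a random vector with nonnegative coordinates. A pointwise limit of Laplace transforms that is continuous at $0$ is a Laplace transform.

Put $\ell(y)=L(1+y)$. By the contraction argument, for every $g\in\G$ the equation
\begin{equation}\label{e:z}
 z=g\,\ell(\varphi\star z)
\end{equation}
has a unique solution $z[g]\in\G$, and $z[g]\le g$. Define
\[
 F(g)=\exp\Big\{-\mu\int_0^\infty z[g]\Big\}.
\]
Formally, $F$ is the Laplace functional of the directing measure, given that $N$ has no points.

\begin{lem}\label{lem:F}
If $N$ is a Cox process and $g_1,\dots,g_n\in\G$, then $\theta\mapsto F(\sum_k\theta_kg_k)$ is a Laplace transform.
\end{lem}

\begin{proof}
Let the supports lie in $[0,R]$. Take $T>R$ so large that $c_T(t):=\int_0^{T-t}\varphi\ge1/2$ on $[0,R]$. For $g=\sum\theta_kg_k$ consider the equation
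\[
 z=\lambda g\,L(c_T+\varphi\star z).
\]
For $\lambda\ge0$ it has a unique solution $z_\lambda\in\G$. The right hand side is real analytic in $\lambda$ and in $z\in L^\infty[0,R]$ on the open set $\{\operatorname{ess\,inf}z>-1/4\}$. The linearized equation is invertible by the contraction argument. By the analytic implicit function theorem, $\lambda\mapsto z_\lambda$ extends to a real analytic family of solutions on an interval $(-\delta,\infty)$.

Let $\delta$ be small and $\lambda\in(-\delta,0]$. Then $f=\ind_{[0,T]}+\lambda g$ and $u=\ind_{[0,T]}+z_\lambda$ take values in $[0,1]$ and satisfy \eqref{e:u}. By \eqref{e:cox} and \eqref{e:gf},
\[
 Ee^{-M([0,T])-\lambda\langle M,g\rangle}=\exp\Big\{-\mu T-\mu\int z_\lambda\Big\}.
\]
Both sides are real analytic on $(-\delta,\infty)$, so the equality holds also for $\lambda=1$. Thus $\theta\mapsto\exp\{-\mu\int z_1\}$ is the Laplace transform of $(\langle M,g_k\rangle)_k$ under the probability $e^{\mu T-M([0,T])}dP$.

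As $T\to\infty$, $c_T\to1$ uniformly on $[0,R]$, and $z_1\to z[g]$ uniformly by the contraction argument. The limit is continuous at $\theta=0$, because $z[g]\le g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

\textbf{Scheme of the proof.}
We assume that $N$ is a Cox process and use only Lemma \ref{lem:F}. In Step 1 we show that $\varphi$ is bounded and continuous. This allows us to shrink the test functions to points, which gives an explicit finite dimensional Laplace transform in Step 2. Two points give Assumption \ref{ass} (Step 3), and three points give part b) (Step 4). Part c) needs arbitrarily many points and is proved in Steps 5 and 6.

\medskip\noindent\textbf{Step 1.} \emph{Regularity of $\varphi$.}
For bounded real functions $h$ with compact support let
\[
 \En(h)=2\int h\,(\varphi\star h)=\iint h(s)h(t)\varphi(|t-s|)\,ds\,dt=\frac1{2\pi}\int|\hat h(\omega)|^2\sigma(\omega)\,d\omega,
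\]
where $\sigma(\omega)=2\int_0^\infty\cos(\omega t)\varphi(t)\,dt$. For $g=\sum\theta_kg_k$, equation \eqref{e:z} gives
\[
 \int z[g]=\ell(0)\int g+\tfrac12\ell(0)\ell'(0)\,\En(g)+O(|\theta|^3).
\]
So the vector $(Y_k)$ from Lemma \ref{lem:F} has finite second moments, and
\[
 \Var\Big(\sum c_kY_k\Big)=\mu\ell(0)|\ell'(0)|\,\En\Big(\sum c_kg_k\Big)
\]
for real $c_k$. Hence $\En\ge0$, and therefore $\sigma\ge0$. We claim that $\sigma$ is integrable.

Suppose that $\int\sigma=\infty$. Choose $s>0$ with $\int_{s/2}^s\varphi>0$ and put $B=[0,s/2]$. For numbers $0<\varepsilon_k\le\varepsilon_{k-1}/2$, to be chosen below, let
\[
 J_k=(s+\varepsilon_k,s+2\varepsilon_k],\qquad z_k=\ind_{J_k}/\varepsilon_k,\qquad A_k=\varphi\star z_k\le1/\varepsilon_k,\qquad g_k=z_k/\ell(A_k).
\]
Then $g_k\in\G$, $z[g_k]=z_k$ and $F(g_k)=e^{-\mu}$.

For $j<k$ the interval $J_k$ lies to the left of $J_j$. Hence $z[g_j+g_k]=z_j+z'$, where $z'=g_k\,\ell(A_j+\varphi\star z')$. Put $h=z_k-z'$ and $d=\int h$. Since $\ell$ is decreasing, $h\,(A_j-\varphi\star h)\ge0$. As $h\le z_k$, this gives
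\[
 \En(h)\le2\int A_jh\le2/\varepsilon_{k-1}.
\]
If $d>0$, then $\int|h|\le2$, so $|\hat h(\omega)|\ge d-2|\omega|\varepsilon_k$. Thus for every $\Omega>0$
\[
 \big((d-2\Omega\varepsilon_k)_+\big)^2\int_{-\Omega}^\Omega\sigma\le4\pi/\varepsilon_{k-1}.
\]
Given $\varepsilon_{k-1}$, we choose $\Omega$ large and then $\varepsilon_k$ small, so that $d\le1/k$ for all $j<k$. With this choice,
\begin{equation}\label{e:uncorr}
 F(g_j+g_k)\le e^{-2\mu+\mu/k},\qquad j<k .
\end{equation}

Let $(Y_0,\dots,Y_n)$ be the vector given by Lemma \ref{lem:F} for $\ind_B,g_1,\dots,g_n$, and let $S_n=n^{-1}\sum_{k=1}^ne^{-Y_k}$. By \eqref{e:uncorr}, $\Var S_n\to0$. The variance of $Y_0$ is finite and does not depend on $n$, so $\Cov(Y_0,S_n)\to0$. On the other hand, differentiating $F(\theta_0\ind_B+g_k)$ at $\theta_0=0$ we obtain
\[
 \Cov(Y_0,e^{-Y_k})=\mu e^{-\mu}\int_B\big(\ell(A_k(t))-\ell(0)\big)dt .
\]
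Since $A_k\to\varphi(s-\cdot)$ in $L^1$, the right hand side converges to
\[
 \mu e^{-\mu}\int_B\big(\ell(\varphi(s-t))-\ell(0)\big)dt<0 .
\]
Then $\Cov(Y_0,S_n)$ has the same negative limit. This contradiction proves the claim.

By Fourier inversion we may now take $\varphi(t)=\frac1{2\pi}\int\cos(\omega t)\sigma(\omega)\,d\omega$ for $t\ge0$. Since $\sigma$ is continuous, nonnegative and $\sigma(0)=2$, we have $\varphi(0)>\varphi(t)$ for $t>0$. Put
\[
 r(t)=\varphi(t)/\varphi(0),\qquad\gamma=\mu/\varphi(0).
\]
The function $r$ is uniformly continuous, $r(0)=1$, $0\le r(t)<1$ for $t>0$, and $r(t)\to0$ as $t\to\infty$.

\medskip\noindent\textbf{Step 2.} \emph{Finite dimensional Laplace transforms.}
Let $W_1(y)=\int_0^ydx/\ell(x)$ and $V_1=W_1^{-1}$. For $0\le t_0<\dots<t_n$ and $\theta\in[0,\infty)^{n+1}$ define successively, for $k=n,n-1,\dots,0$,
\begin{equation}\label{e:rec}
 A_k=\sum_{j>k}r(t_j-t_k)e_j,\qquad v_k=V_1\big(\theta_k+W_1(A_k)\big),\qquad e_k=v_k-A_k .
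\end{equation}
Put $U(\theta)=e_0+\dots+e_n$. We show that
\begin{equation}\label{e:LT}
 \theta\mapsto e^{-\gamma U(\theta)}\quad\text{is a Laplace transform.}
\end{equation}
Take $g=\sum_k\theta_k(\varepsilon\varphi(0))^{-1}\ind_{[t_k,t_k+\varepsilon]}$ and let $y_k(t)=\varphi(0)\int_t^{t_k+\varepsilon}z[g]$. The integral of $z[g]$ stays bounded as $\varepsilon\to0$. Suppose that $y_j(t_j)\to e_j$ for $j>k$. Then \eqref{e:z} and the continuity of $\varphi$ give, uniformly on $[t_k,t_k+\varepsilon]$,
\[
 -y_k'=\frac{\theta_k}\varepsilon\,\ell\big(A_k+y_k+o(1)\big).
\]
Hence $W_1(A_k+y_k(t_k))-W_1(A_k)\to\theta_k$, that is, $y_k(t_k)\to e_k$. By induction $F(g)\to e^{-\gamma U(\theta)}$, and \eqref{e:LT} follows from Lemma \ref{lem:F}.

\medskip\noindent\textbf{Step 3.} \emph{Proof of Assumption \ref{ass}.}
Take $n=1$. The number $\rho=r(t_1-t_0)$ can be given any value in $(0,1)$, and
\[
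 U(\theta)=V_1\big(\theta_0+w_\rho(\theta_1)\big)+(1-\rho)V_1(\theta_1),\qquad w_\rho=W_1(\rho V_1).
\]
Let $(Y_0,Y_1)$ be the corresponding vector. By Proposition \ref{prop:marks}~a), $V_1=V(W(1)+\cdot)-1$ is a strictly concave Bernstein function. So the law of $Y_0$, which does not depend on $\rho$, is infinitely divisible and nondegenerate. In particular its support is unbounded. The form of $U$ shows that
\[
 E\big[e^{-\theta Y_1}\,\big|\,Y_0\big]=\exp\big\{-Y_0w_\rho(\theta)-\gamma(1-\rho)V_1(\theta)\big\}.
\]

A function $\chi$ on $(0,\infty)$ is called exponentially convex if all matrices $(\chi(\vartheta_i+\vartheta_j))_{i,j}$, $\vartheta_i>0$, are positive semidefinite. Laplace transforms have this property, and it is preserved by pointwise limits and by multiplication by $e^{x\theta}$. Hence, for every $x$ in the support of $Y_0$, the function
\[
 \theta\mapsto\exp\big\{x(\theta-w_\rho(\theta))-\gamma(1-\rho)V_1(\theta)\big\}
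\]
is exponentially convex. Fix $c>0$ and let $x\to\infty$ with $1-\rho=c/x$. The limit is $e^{c\Psi_1}$, where
\[
 \Psi_1=V_1/\ell(V_1)=\Psi(W(1)+\cdot)-1 .
\]
Letting $c\to0$ we see that $\sum_{i,j}c_ic_j\Psi_1(\vartheta_i+\vartheta_j)\ge0$ whenever $\sum c_i=0$. Applied to difference quotients, this shows that $\Psi_1''$ is exponentially convex.

By the Bernstein--Widder theorem (\cite{Widder}, Chapter VI), $\Psi''(w)=\int_\R e^{-wx}\pi(dx)$ for $w>W(1)$, with a positive measure $\pi$. By \eqref{e:Psi}, $\Psi'(w)\le1+mw$, so $\pi$ does not charge $(-\infty,0)$. The abscissa of convergence of the Laplace integral of a positive measure is a singular point of this integral (\cite{Widder}, Chapter II). Since $\Psi''$ is real analytic on $(0,\infty)$, the representation holds for all $w>0$. This completes the proof of a).

\medskip\noindent\textbf{Step 4.} \emph{Proof of b).}
The function $U$ does not depend on $\mu$. By \eqref{e:LT}, $\gamma^2\partial_iU\,\partial_jU-\gamma\,\partial_i\partial_jU\ge0$ for arbitrarily small $\gamma$. Therefore
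\begin{equation}\label{e:neg}
 \partial_i\partial_jU\le0\qquad\text{on }(0,\infty)^{n+1}.
\end{equation}
Take $n=2$, write $r_{ij}=r(t_j-t_i)$, and assume that $r_{01}>0$. We will show that $d:=r_{02}-r_{01}r_{12}$ vanishes. By \eqref{e:rec},
\[
 A_1=r_{12}v_2,\qquad A_0=r_{01}v_1+dv_2,\qquad U=v_0+(1-r_{01})v_1+(1-r_{12}-d)v_2 .
\]
Put $\varepsilon=r_{12}\ell(v_1)/\ell(A_1)$, $\rho=\ell(v_0)/\ell(A_0)$ and $\kappa_1(y)=\kappa(1+y)$. Then
\[
 \partial_2v_1=\varepsilon\,\ell(v_2),\qquad\partial_2A_0=(d+r_{01}\varepsilon)\ell(v_2),\qquad\partial v_0/\partial A_0=\rho .
\]
We fix $\theta_2$ and let $\theta_1\to\infty$, so that $v_1\to\infty$. By a) and Proposition \ref{prop:marks}~c), $\ell(\infty)=0$, and hence $\varepsilon\to0$.

Since $\partial_0U=\ell(v_0)$, we have
\[
 \partial_2\partial_0U=\ell'(v_0)\rho\,(d+r_{01}\varepsilon)\ell(v_2),
\]
and \eqref{e:neg} gives $d\ge0$. Next, $\partial_1U=\ell(v_1)(1-r_{01}+r_{01}\rho)$, and so
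\[
 \frac{\partial_2\partial_1U}{\ell(v_1)\ell(v_2)}=-\varepsilon\kappa_1(v_1)(1-r_{01}+r_{01}\rho)+r_{01}(d+r_{01}\varepsilon)\rho\big(\kappa_1(A_0)-\rho\kappa_1(v_0)\big).
\]
Choose $\theta_0$ so that $\rho=1/2$. We have $A_0\le v_0$, and also $A_0\le v_1$ for large $\theta_1$, because $r_{01}<1$. As $\kappa_1$ is nonincreasing, the right hand side is at least $\kappa_1(v_1)(r_{01}d/4-\varepsilon)$. By \eqref{e:neg}, $d=0$.

Thus $r(s+t)=r(s)r(t)$ whenever $r(s)>0$. Since $r$ is continuous and integrable and $r(0)=1$, $\varphi$ is exponential.

\medskip\noindent\textbf{Step 5.} \emph{An estimate that is uniform in the number of points.}
Now $\mu$ is fixed, and $x_*:=\inf\operatorname{supp}\nu>0$. Then $\kappa(y)\to x_*$ as $y\to\infty$, and by l'H\^opital's rule
\begin{equation}\label{e:Wasym}
 W_1(y+x)/W_1(y)\to e^{x_*x},\qquad\text{locally uniformly in }x\in\R .
\end{equation}
Take $0=t_0<t_1<\dots<t_n$ with $r(t_1)>0$. Define $p_j$ and $q_j$ by the triangular systems
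\begin{equation}\label{e:pq}
 \sum_{j=1}^kr(t_k-t_j)p_j=1,\qquad\sum_{j=1}^kr(t_k-t_j)q_j=r(t_k),\qquad k=1,\dots,n .
\end{equation}
(Systems of this type appear in Kingman's theory of $p$-functions \cite{Kingman2}.) We show that $p_j,q_j\ge0$ and that for every $\varepsilon>0$
\begin{equation}\label{e:count}
 \#\{j:\ q_j>\varepsilon p_j\}\le C(\varepsilon),
\end{equation}
where $C(\varepsilon)$ depends neither on $n$ nor on the points $t_j$.

For $R>0$ put
\[
 v_k^R=R\sum_{j\ge k}r(t_j-t_k)\quad(k\ge1),\qquad v_0^R=R\sum_{j\ge1}r(t_j).
\]
In \eqref{e:rec} take $\theta_k=\lambda_kW_1(v_k^R)$, with $\lambda_0\ge0$ and $\lambda_1,\dots,\lambda_n>0$, and let $R\to\infty$. Let $k\ge1$, and suppose that $e_j-R$ has a finite limit $\bar e_j$ for all $j>k$. Then $A_k=v_k^R-R+O(1)$, so $W_1(A_k)/W_1(v_k^R)\to0$ by \eqref{e:Wasym}. Hence $W_1(v_k)/W_1(v_k^R)\to\lambda_k$, and $v_k-v_k^R\to x_*^{-1}\log\lambda_k$. By induction all the limits $\bar e_k$, $k\ge1$, exist and
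\[
 x_*\sum_{j\ge k}r(t_j-t_k)\bar e_j=\log\lambda_k .
\]
Together with \eqref{e:pq} this gives
\[
 x_*\sum_{j\ge1}\bar e_j=\sum_{j\ge1}p_j\log\lambda_j,\qquad x_*(A_0-v_0^R)\to\sum_{j\ge1}q_j\log\lambda_j .
\]
Using \eqref{e:Wasym} once more, we get $x_*e_0\to\log\big(1+\lambda_0\prod_j\lambda_j^{-q_j}\big)$.

Now put $\lambda_0=\vartheta_0$ and $\lambda_j=1+\vartheta_j$ for $j\ge1$. By \eqref{e:LT}, $e^{-\gamma U}$ divided by its value at $\vartheta=0$ is a Laplace transform in $\vartheta$. Hence so is its limit
\[
 \prod_{j=1}^n(1+\vartheta_j)^{-\alpha p_j}\Big(1+\vartheta_0\prod_{j=1}^n(1+\vartheta_j)^{-q_j}\Big)^{-\alpha},\qquad\alpha=\gamma/x_* .
\]
Let $(Y_0,\dots,Y_n)$ be the corresponding vector. Then $Y_0$ is gamma distributed with shape $\alpha$, and for $i=0,1,2,\dots$
\[
 E\Big[Y_0^i\,e^{-\sum_{j\ge1}\vartheta_jY_j}\Big]=E[Y_0^i]\prod_{j=1}^n(1+\vartheta_j)^{-\alpha p_j-iq_j}.
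\]
The left hand side is nonincreasing in each $\vartheta_j$, so $p_j\ge0$ and $q_j\ge0$.

Moreover, $Y_1,\dots,Y_n$ are independent gamma variables with shapes $\alpha p_j$ under $P$, and with shapes $\alpha p_j+q_j$ under $(Y_0/\alpha)\,dP$. (Shape $0$ means the unit mass at $0$.) As in Kakutani's criterion, we estimate the Hellinger affinity of these two product laws. By Jensen's inequality it is
\[
 E\sqrt{E[Y_0/\alpha\mid Y_1,\dots,Y_n]}\ge E\sqrt{Y_0/\alpha}=\frac{\Gamma(\alpha+1/2)}{\sqrt\alpha\,\Gamma(\alpha)}>0 .
\]
It is also the product of the affinities of the marginals. For shapes $x,x'>0$ such a factor equals
\[
 \frac{\Gamma((x+x')/2)}{\sqrt{\Gamma(x)\Gamma(x')}}\le\frac{2\sqrt{xx'}}{x+x'},
\]
by $\Gamma(x)=\Gamma(1+x)/x$ and the log-convexity of $\Gamma$. The factor is $0$ if $x=0<x'$. So every $j$ with $q_j>\varepsilon p_j$ contributes a factor bounded by a constant smaller than $1$, which depends only on $\varepsilon$ and $\alpha$. This proves \eqref{e:count}.

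\medskip\noindent\textbf{Step 6.} \emph{Proof of c).}
Choose $\delta>0$ with $r\ge1/2$ on $[0,\delta]$, and fix $s>0$ with $r(s)>0$. Apply Step 5 to $t_j=s+(j-1)\delta/n$, $j=1,\dots,n$. Equations \eqref{e:pq} with $k=n$ give $\sum p_j\le2$ and $\sum q_j\le2$. With $k=1$ we get $q_1=r(s)$. Subtracting consecutive equations we obtain, for $k\ge2$,
\[
 q_k=r(t_k)-r(t_{k-1})-\sum_{j<k}\big(r(t_k-t_j)-r(t_{k-1}-t_j)\big)q_j\le3\,\omega_r(\delta/n),
\]
where $\omega_r$ is the modulus of continuity of $r$. By \eqref{e:pq} and \eqref{e:count}, for every $k\le n$,
\[
 \big|r(t_k)-r(s)r(t_k-s)\big|\le\sum_{j\ge2}q_j\le3C(\varepsilon)\,\omega_r(\delta/n)+2\varepsilon .
\]
Let $n\to\infty$ and then $\varepsilon\to0$. We obtain $r(s+t)=r(s)r(t)$ for $t\in[0,\delta]$ and all $s$ with $r(s)>0$. By iteration, $r$ is positive and multiplicative on $[0,\infty)$. Hence $\varphi$ is exponential. \qed

\subsection{Proof of Corollary \ref{cor:test}}

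In case a), $N^{\st}$ is itself a Cox process, by Proposition \ref{prop:marks}~b) and Corollary \ref{cor:class}.

In case b) it is not a Cox process. By stationarity and closedness under weak limits, its restriction to some interval $[0,R]$ is not a Cox process either. The laws of Cox processes on $[0,R]$ form a convex, weakly closed set. By the Hahn--Banach theorem there is a bounded continuous function $\chi$ of the configuration in $[0,R]$ whose expectation is nonnegative for every Cox process and equals $-c<0$ for $N^{\st}$.

Let $\chi_j$ be the value of $\chi$ at the observed configuration in $[2jR,(2j+1)R]$, shifted to $[0,R]$. We reject the hypothesis if $n^{-1}\sum_{j<n}\chi_j<-c/2$, where $n=\lfloor T/(2R)\rfloor$.

For a Cox process, given the directing measure, the $\chi_j$ are independent and bounded. Their conditional means are nonnegative, since Poisson processes are Cox processes. By Hoeffding's inequality the probability of rejection is at most $e^{-c'n}$, where $c'>0$ depends only on $c$ and $\chi$. The process $N^{\st}$ is a stationary Poisson cluster process, so it is mixing (\cite{DVJ}, Section 12.3). By the ergodic theorem its averages converge to $-c$, and the power tends to $1$. \qed

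\end{document}
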